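\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Maximally Recoverable LRCs: An alphabet size lower bound without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,r,h,a,q)$ Local Reconstruction Code (LRC) splits its $n$ symbols, each from an alphabet of size $q$, into $g=n/r$ groups. Every group has $a$ local parities, and there are $h$ more heavy parities. The code is Maximally Recoverable (MR) if it corrects $a$ erasures in every group together with any $h$ others. Gopi, Guruswami and Yekhanin proved a superlinear lower bound on the field size of \emph{linear} MR LRCs, and asked whether it extends to non-linear codes.

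We prove that it does, in every range of parameters and with no assumption on the alphabet or on the encoding. For constant $a,h$ and $g\ge h\ge2$, every MR LRC has
$$q\ge\Omega_{a,h}\left(n\cdot r^{\min\{a,h-2\}}\right).$$
Thus the known linear constructions are order-optimal among all codes when $g=\Theta(r)$ and $a\ge h-2$. For suitable growing $a$ and $h$, symbols must have $\Omega(\sqrt n)$ bits. For $g<h$ we get the bound $\Omega(n\cdot r^{\min\{a,g-3\}})$, which for large $h$ improves the known exponent even for linear codes.

We also show that the obstruction is robust. Below the threshold on $q$, a code that corrects all the required patterns misses the Singleton bound by a corresponding factor. A code of full size that corrects a few small patterns has, on a random pattern, an expected list size nearly as large as that of a random code. The proofs replace the random hyperplane of the linear argument by the joint spectral measure of commuting averaging operators.
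\end{abstract}

\section{Introduction}\label{Sec:Intro}

A distributed storage system has to survive rare bursts of failures, and it has to repair frequent isolated failures cheaply. Local Reconstruction Codes (LRCs) serve both needs and are deployed at scale~\cite{HSX}. Their $n$ symbols are arranged in $g$ groups of size $r$. Up to $a$ erasures in a group are repaired from that group alone, and $h$ heavy parities guard against heavier losses. The best such a code can do is to correct every pattern made of $a$ erasures per group and $h$ more anywhere. Codes that do this are called Maximally Recoverable (MR), or partial MDS~\cite{BHH,GHJY}. The main question about them is how small their alphabet can be.

Work on lower bounds has concentrated on codes that are linear over the field formed by their symbols. Nothing in the storage problem requires this. A symbol can be a string of $\ell$ bits, with parities that are arbitrary XORs of these bits, as in array codes. It can be an element of a ring, and the encoding need not be additive at all. It is therefore natural to ask whether large alphabets are the price of maximal recoverability or only the price of linearity. Gopi, Guruswami and Yekhanin posed this as an open problem~\cite[Section 7]{GGY}. We answer it here.

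\subsection{State of the art and our results}\label{SubSec:Results}

For most parameters, the best constructions are the linear codes of~\cite{GG,CMST}, which build on~\cite{MK}. They have field size
\begin{equation}\label{Eqn:Upper}
q\le \big(O(\max\{g,r\})\big)^{\min\{h,\,r-a\}}.
\end{equation}
In the other direction, \cite{GGY} shows that for constant $a$ and $h\ge2$, and $g\ge2$, a \emph{linear} MR LRC satisfies
\begin{equation}\label{Eqn:GGY}
q\ge\Omega_{a,h}\left(n\cdot r^{\beta}\right),\qquad\text{where}\quad \beta=\frac{\min\{a,\,h-2\lceil h/g\rceil\}}{\lceil h/g\rceil}.
\end{equation}
See~\cite{BG} for a recent survey. For general codes, the only lower bounds that we know of in the literature are $O(n)$ in size. They come from the MDS codes that an MR LRC contains.

\medskip\noindent\textbf{Lower bound.}
From now on codes are arbitrary sets of words; see Section~\ref{Sec:Prelim} for the definitions. For $h\ge2$ put
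\begin{equation}\label{Eqn:N}
b=\min\{a,h-2\},\qquad N=N(r,a,h)=\binom{r-a+b}{b+1}.
\end{equation}

\begin{theorem}\label{Th:Main}
Let $h\ge2$ and $g\ge2$, and let $C$ be a maximally recoverable $(n,r,h,a,q)$-LRC, not necessarily linear.
\begin{enumerate}
\item If $g\ge h$, then
$$q\ge\left(\frac{g}{h-1}-1\right)N-1 .$$
In particular $q\ge\Omega_{a,h}\left(n\cdot r^{\min\{a,h-2\}}\right)$.
\item If $g<h$, then $q\ge\Omega_{a,h}(n\cdot r^{\alpha})$, where $\alpha=\max\big\{0,\ \beta,\ \min\{a,g-3\}\big\}$ and $\beta$ is as in~\eqref{Eqn:GGY}.
\end{enumerate}
\end{theorem}

So~\eqref{Eqn:GGY} holds for all codes. The theorem has the following consequences.
\begin{itemize}
\item \emph{Optimal alphabet size.} Fix $h\ge 2$ and $a\ge h-2$, and let $g=\Theta(r)$. By the theorem and~\eqref{Eqn:Upper}, the least alphabet size over all MR LRCs is $\Theta(n^{h/2})$. Giving up linearity gains at most a constant factor.
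\item \emph{Long symbols.} Take
\begin{equation}\label{Eqn:Params}
g=h,\qquad r=2h,\qquad a=h-2,\qquad n=2h^2 .
\end{equation}
The rate exceeds $1/2$ and $N=\binom{2h}{h-1}$, so $\log_2q\ge\sqrt{2n}-O(\log n)$. In particular, binary MR array codes with these parameters need sub-packetization $\Omega(\sqrt n)$.
\item \emph{Few groups.} For fixed $g$ and $a$, the exponent $\beta$ tends to $0$ as $h$ grows, whereas $\alpha\ge\min\{a,g-3\}$. For instance, with $g=5$, $a=2$ and $h=100$, the bound~\eqref{Eqn:GGY} is $\Omega(n^{1.1})$ and ours is $\Omega(n^3)$.
\end{itemize}

\medskip\noindent\textbf{Nearly maximally recoverable codes.}
One might hope to avoid large alphabets by storing slightly less data, or by tolerating a negligible fraction of bad patterns. Our second theorem limits both options. Let $k=n-ga-h$, so that an MR LRC has $q^k$ codewords. For an erasure pattern $E$, let $L(E)$ be the expected number of codewords that agree outside $E$ with a uniformly random codeword, counting that codeword itself.

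\begin{theorem}\label{Th:Robust}
Let $g\ge h\ge2$, and let $C$ be a code of any size whose local groups lie in MDS codes of distance $a+1$. Suppose that $C$ corrects up to $a+h$ erasures in any one group, and $a+1$ erasures in each of any two groups. Let $E$ be a uniformly random pattern with $a+1$ erasures in each of $h$ groups. Then
\begin{equation}\label{Eqn:Robust}
\E\,[L(E)]\ \ge\ 1+\left(1-\frac{2}{q^{h}}\right)\frac{|C|}{q^k}-\frac{h^2(q-1)}{4\lfloor g/h\rfloor N}.
\end{equation}
In particular, if $C$ corrects all these patterns, then
\begin{equation}\label{Eqn:Size}
|C|\ \le\ q^k\cdot\frac{h^2q}{2\lfloor g/h\rfloor N}.
\end{equation}
\end{theorem}

For comparison, a random set of $|C|$ words that obey the local constraints has expected list size at most $1+|C|/q^k$. With the parameters~\eqref{Eqn:Params}, inequality~\eqref{Eqn:Size} says that the symbol length plus the \emph{total} number of bits of capacity given up is at least $\sqrt{2n}-O(\log n)$. We have not seen Theorem~\ref{Th:Robust} stated even for linear codes.

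These results remove the linearity assumption, but they do not close the gap between~\eqref{Eqn:Upper} and~\eqref{Eqn:GGY}. For linear codes with $g\ge h$, Theorem~\ref{Th:Main} is the bound of~\cite{GGY}. It gives nothing superlinear when $r$ is constant.

\subsection{Our techniques}\label{SubSec:Techniques}

The argument of~\cite{GGY} associates with the $i$th group a set $X_i$ of $N$ points in the projective space of heavy syndromes. No hyperplane may meet $h$ of these sets, and a second moment computation shows that a random hyperplane does so when $q$ is small. A non-linear code has no syndromes and no hyperplanes.

We use real-valued functions on the product of the local codes instead. A set $S$ of $a+1$ coordinates in a group defines an operator $P_S$, which averages a function over the $q$ ways of refilling $S$ consistently with the local code. For each group $i$ we add up $N$ of these operators and normalize, obtaining an operator $Y_i$. Two operators $P_S$ and $P_T$ from the same group need not commute, so ``the hyperplane contains the point of $S$'' cannot be made into a family of events on one probability space. However, $Y_1,\dots,Y_g$ do commute, because they act on different groups.

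The indicator function of the code therefore determines a joint distribution of eigenvalues $y_1,\dots,y_g\ge0$. Every moment of this distribution that we need counts short walks from the code back to itself, and erasure correction forces these walks to end where they began. The constant function contributes an atom at $(q,\dots,q)$, whose mass is the density of the code. This atom alone uses up the entire value of $\E[y_1\cdots y_h]$. That is incompatible with the $y_i$ being concentrated around their mean $1$, as they are when $q$ is small.

For a linear code one can diagonalize by additive characters. The distribution is then uniform on the $q^h$ combinations of heavy parity checks, and $y_i$ is $q/N$ times the number of points of $X_i$ that the combination annihilates. So we recover the proof of~\cite{GGY} in that case.

\subsection{Related work}\label{SubSec:Related}

The outline of the proof of Theorem~\ref{Th:Main} comes from~\cite{GGY}. This includes the second moment method, which is credited there to Sudan, and the restriction to sets with a common core, which is credited there to Gopalan. The same approach has been applied to linear codes with other topologies in~\cite{ML,BDG}. Extracting a non-negative ``dual distribution'' from a non-linear code is an idea of Delsarte~\cite{Del}. His distribution comes from averaging over whole coordinates, and those operators all commute. Ours comes from averaging inside the local codes.

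Non-linear MR LRCs are almost affine codes in the sense of Simonis and Ashikhmin~\cite{SA}, which links them to secret sharing. The trade-off between locality and distance was extended to non-linear codes in~\cite{FY}. The uniform minors of MR LRCs, which give linear lower bounds, were determined in~\cite{GWFH}. Alrabiah, Guruswami and Li~\cite{AGL} used a different, combinatorial method to prove alphabet lower bounds for non-linear codes near the generalized Singleton bound for list decoding.

\subsection{Organization}

Section~\ref{Sec:Prelim} defines MR LRCs over arbitrary alphabets. Section~\ref{Sec:Lower} constructs the spectral measure and proves Theorem~\ref{Th:Main}. Section~\ref{Sec:Robust} proves Theorem~\ref{Th:Robust}. Section~\ref{Sec:Secret} gives an application to secret sharing, and Section~\ref{Sec:Open} lists open problems.

\section{Preliminaries}\label{Sec:Prelim}

Let $\Sigma$ be a set of size $q\ge2$. Let $0\le a<r$, and write $m=r-a$ and $x^+=\max\{x,0\}$. A set $D\subseteq\Sigma^r$ is an \emph{MDS code of distance $a+1$} if its projection to any $m$ coordinates is a bijection onto $\Sigma^m$. For such a code and any $S\subseteq[r]$,
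\begin{equation}\label{Eqn:Fiber}
\text{each word of $D$ agrees outside $S$ with exactly $q^{(|S|-a)^+}$ words of $D$.}
\end{equation}

\begin{definition}\label{Def:LRC}
Partition $[n]$ into groups $G_1,\dots,G_g$ of size $r$. Let $C_i\subseteq\Sigma^{G_i}$ be MDS codes of distance $a+1$, and let $\Omega=C_1\times\cdots\times C_g$. For $0\le h\le gm$, an $(n,r,h,a,q)$-LRC is a set $C\subseteq\Omega$ of size $q^k$, where $k=gm-h$.
\end{definition}

The codes in Theorem~\ref{Th:Robust} are the non-empty subsets of such a product $\Omega$. A code \emph{corrects} $E\subseteq[n]$ if no two distinct codewords agree outside $E$, that is, if $L(E)=1$. The \emph{excess} of $E$ is $\sum_i(|E\cap G_i|-a)^+$. If $E$ has excess $e$, then the projection of $\Omega$ to $[n]\setminus E$ has $q^{gm-e}$ elements. So an $(n,r,h,a,q)$-LRC cannot correct a pattern whose excess is above $h$.

\begin{definition}\label{Def:MR}
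An $(n,r,h,a,q)$-LRC is maximally recoverable if it corrects every pattern of excess at most $h$.
\end{definition}

Linear MR LRCs satisfy these definitions. Requiring the local codes to be MDS loses nothing when $k\ge m$. Indeed, suppose that a code of size $q^k$ has distance at least $a+1$ on each group and corrects all patterns of excess at most $h$. Any $m$ coordinates of a group extend to the complement of a pattern of size $ga+h$ and excess $h$. The code projects bijectively onto $\Sigma^k$ there, so its restriction to the group is MDS.

The next lemma trades one group for heavy parities.

\begin{lemma}\label{Lem:Remove}
Suppose that an MR LRC exists with $g\ge2$ groups and $h$ heavy parities. Let $0\le j\le\min\{m,h\}$ satisfy $h-j\le(g-1)m$. Then an MR LRC exists with the same $r,a,q$, with $g-1$ groups and $h-j$ heavy parities.
\end{lemma}
\begin{proof}
Fix $S\subseteq G_g$ of size $a+j$. Since $|G_g\setminus S|=m-j$, some $q^{k-m+j}=q^{(g-1)m-(h-j)}$ codewords all agree on $G_g\setminus S$. Let $E$ be a pattern of excess at most $h-j$ in the first $g-1$ groups. The code corrects $E\cup S$, so any two of the chosen codewords differ somewhere in $(G_1\cup\dots\cup G_{g-1})\setminus E$. Deleting $G_g$ from them gives the required code.
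\end{proof}

\section{The lower bound}\label{Sec:Lower}

We first construct the random variables on which all our proofs rest. We then treat the cases $g\ge h$ and $g<h$ in turn.

\subsection{A substitute for the random hyperplane}

Let $C\subseteq\Omega$ be any non-empty code. Give $\R^\Omega=\R^{C_1}\otimes\cdots\otimes\R^{C_g}$ its standard inner product, and let $f=\mathbf 1_C/\sqrt{|C|}$, a unit vector. For $x,z\in\Omega$, write $x\sim_S z$ if $x$ and $z$ agree outside $S$. For $S\subseteq G_i$ of size $a+t$, define
$$(P_S\varphi)(x)=q^{-t}\sum_{z\in\Omega:\ z\sim_S x}\varphi(z).$$
By~\eqref{Eqn:Fiber}, $P_S$ averages over the classes of $\sim_S$. It is thus an orthogonal projection that fixes the constants, and it acts only on the $i$th tensor factor.

\begin{lemma}\label{Lem:Walks}
The operators $P_S$ satisfy the following identities.
\begin{enumerate}
\item If $S_1,\dots,S_j$ lie in distinct groups and $|S_i|=a+t_i$, then
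$$\ip{f}{P_{S_1}\cdots P_{S_j}f}=q^{-(t_1+\dots+t_j)}\,L(S_1\cup\dots\cup S_j).$$
\item If $S$ and $T$ lie in the same group, $|S|=|T|=a+t$, and $C$ corrects $S\cup T$, then
$$\ip{f}{P_SP_Tf}=q^{-2t+(|S\cap T|-a)^+}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=S_1\cup\dots\cup S_j$. The product $P_{S_1}\cdots P_{S_j}$ averages over the classes of $\sim_E$, which have size $q^{t_1+\dots+t_j}$. There are $|C|\cdot L(E)$ pairs $(x,x')\in C^2$ with $x\sim_Ex'$. This gives the first identity.

For the second, we have
$$\ip{f}{P_SP_Tf}=\frac{q^{-2t}}{|C|}\cdot\#\{(x,z,x')\in C\times\Omega\times C:\ x\sim_Sz,\ z\sim_Tx'\}.$$
In any such triple, $x$ and $x'$ agree outside $S\cup T$, so $x=x'$. The conditions on $z$ then say exactly that $z\sim_{S\cap T}x$. By~\eqref{Eqn:Fiber}, each $x$ admits $q^{(|S\cap T|-a)^+}$ such words $z$.
\end{proof}

\begin{lemma}\label{Lem:Measure}
For each $i\in[g]$, let $t_i\ge1$ and let $\cF_i$ be a non-empty family of subsets of $G_i$ of size $a+t_i$. Suppose that $C$ corrects $S\cup T$ for all $S,T\in\cF_i$. Then there is a finite probability space, with random variables $y_1,\dots,y_g\ge0$ and a distinguished outcome $\omega_0$, such that the following hold.
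\begin{enumerate}
\item $\Pr[\omega_0]=|C|/q^{gm}$, and $y_i(\omega_0)=q^{t_i}$ for all $i$.
\item For every non-empty $I\subseteq[g]$,
$$\E\Big[\prod_{i\in I}y_i\Big]=\E\Big[L\Big(\bigcup_{i\in I}S_i\Big)\Big],$$
where the $S_i\in\cF_i$ are uniform and independent. In particular $\E[y_i]=1$.
\item $\E[y_i^2]=\E\big[q^{(|S\cap T|-a)^+}\big]$, where $S,T\in\cF_i$ are uniform and independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
$$Y_i=\frac{q^{t_i}}{|\cF_i|}\sum_{S\in\cF_i}P_S .$$
This operator is symmetric and positive semidefinite, and it acts only on the factor $\R^{C_i}$. The constant function is an eigenvector, with eigenvalue $q^{t_i}$. Choose an orthonormal eigenbasis of $Y_i$ in $\R^{C_i}$ that contains the normalized constant function. The tensor products of these basis vectors form an orthonormal basis of $\R^\Omega$ in which every $Y_i$ is diagonal.

The outcomes of our space are the vectors $\omega$ of this basis, with $\Pr[\omega]=\ip{f}{\omega}^2$. These probabilities sum to $\|f\|^2=1$. Let $y_i(\omega)$ be the eigenvalue of $Y_i$ on $\omega$. For every polynomial $p$ we then have
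$$\E[p(y_1,\dots,y_g)]=\ip{f}{p(Y_1,\dots,Y_g)f}.$$
Parts 2 and 3 now follow from the two parts of Lemma~\ref{Lem:Walks}. Finally, let $\omega_0=\mathbf 1_\Omega/\sqrt{|\Omega|}$. Then $\ip{f}{\omega_0}^2=|C|/|\Omega|$, which proves part 1.
\end{proof}

We will mostly use the following choice of families. Let $b$ and $N$ be as in~\eqref{Eqn:N}. Fix a \emph{core} of $a-b$ coordinates in $G_i$, and let $\cF_i$ consist of the $N$ subsets of $G_i$ of size $a+1$ that contain the core. We call these the \emph{core families}. Two members of $\cF_i$ have a union of size at most $a+b+2\le a+h$, and two distinct members share at most $a$ coordinates. So if $C$ corrects up to $a+h$ erasures in any one group, Lemma~\ref{Lem:Measure} applies and gives
\begin{equation}\label{Eqn:Moments}
\E[y_i]=1,\qquad \E[y_i^2]=1+\frac{q-1}{N},\qquad y_i(\omega_0)=q .
\end{equation}

\subsection{Lower bound when $g\ge h$}

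\begin{proposition}\label{Prop:Many}
If $g\ge h\ge2$, then every maximally recoverable $(n,r,h,a,q)$-LRC satisfies
$$\frac{g}{h-1}\le1+\frac{q+1}{N}.$$
\end{proposition}
\begin{proof}
Apply Lemma~\ref{Lem:Measure} to the core families, and let $\delta=\Pr[\omega_0]=q^{-h}$. Let $I$ be a set of $h$ groups. The code corrects $a+1$ erasures in each of them, so $\E[\prod_{i\in I}y_i]=1$. The outcome $\omega_0$ alone contributes $\delta q^h=1$ to this expectation. The $y_i$ are non-negative, so the product vanishes almost surely on the event $A=\{\omega\ne\omega_0\}$. Since this holds for every $I$, almost surely at most $h-1$ of the $y_i$ are positive on $A$. Hence
\begin{equation}\label{Eqn:AtMost}
\sum_{i=1}^g\Pr[A\text{ and }y_i>0]\le(h-1)(1-\delta).
\end{equation}
On the other hand, the Cauchy--Schwarz inequality and~\eqref{Eqn:Moments} give
$$\Pr[A\text{ and }y_i>0]\ge\frac{\E[y_i\mathbf 1_A]^2}{\E[y_i^2\mathbf 1_A]}=\frac{(1-q\delta)^2}{1-q^2\delta+(q-1)/N}.$$
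Substituting this into~\eqref{Eqn:AtMost} yields
$$\frac{g}{h-1}\le\frac{(1-\delta)(1-q^2\delta)}{(1-q\delta)^2}+\frac{q-1}{N}\cdot\frac{1-\delta}{(1-q\delta)^2}.$$
The first term is at most $1$, because $(1-\delta)(1-q^2\delta)=(1-q\delta)^2-\delta(q-1)^2$. The ratio $(1-\delta)/(1-q\delta)^2$ increases with $\delta$ on $[0,1/q)$, and $\delta\le q^{-2}$. So this ratio is at most $(q+1)/(q-1)$, and the proposition follows.
\end{proof}

Rearranging gives the inequality in part 1 of Theorem~\ref{Th:Main}. Its asymptotic form follows from $\frac{g}{h-1}-1\ge\frac{g}{h(h-1)}$ and $N\ge\Omega_{a,h}(r^{b+1})$.

\subsection{Lower bound when $g<h$}

Here $a$ and $h$ are constants and $2\le g<h$. Thus $n=\Theta(r)$, and we may assume that $r$ is large in terms of $a$ and $h$. We establish each of the three exponents in the definition of $\alpha$, beginning with the two that follow from Proposition~\ref{Prop:Many}.

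\begin{proposition}\label{Prop:Reduce}
Every maximally recoverable $(n,r,h,a,q)$-LRC with $2\le g<h$ has $q\ge\Omega_{a,h}(n)$. If $g\ge4$, then it has $q\ge\Omega_{a,h}(n\cdot r^{\min\{a,g-3\}})$.
\end{proposition}
\begin{proof}
Delete $a$ coordinates from each group. The result is a code of length $gm$ and size $q^{gm-h}$ that corrects any $h$ erasures. This is an MR LRC with $gm$ groups of size one and no local parities. For these parameters $N=1$, so Proposition~\ref{Prop:Many} gives $q\ge gm/(h-1)-2$.

For the second claim, apply Lemma~\ref{Lem:Remove} with $j=h-g+1$. This gives an MR LRC with $g-1$ groups and $g-1$ heavy parities. Proposition~\ref{Prop:Many} then gives
$$q\ge\frac{N(r,a,g-1)}{g-2}-1\ge\Omega_{a,h}\left(r^{1+\min\{a,g-3\}}\right).\qedhere$$
\end{proof}

For the remaining exponent we spread the $h$ extra erasures evenly over the groups, as in~\cite[Appendix A]{GGY}.

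\begin{proposition}\label{Prop:Spread}
Let $2\le g<h$, and suppose that the number $\beta$ in~\eqref{Eqn:GGY} is positive. Then every maximally recoverable $(n,r,h,a,q)$-LRC has $q\ge\Omega_{a,h}(r^{1+\beta})$.
\end{proposition}
\begin{proof}
Choose $t_1,\dots,t_g\in\{\lfloor h/g\rfloor,\lceil h/g\rceil\}$ with sum $h$, and let $d_i=\min\{a+t_i,\,h-t_i\}$. Since $1\le t_i\le\lceil h/g\rceil$ and $\beta>0$,
$$\frac{d_i}{t_i}=1+\frac{\min\{a,h-2t_i\}}{t_i}\ge1+\beta .$$
Let $\cF_i$ consist of the subsets of $G_i$ of size $a+t_i$ that contain a fixed set of size $a+t_i-d_i$. Two members of $\cF_i$ have a union of size at most $a+t_i+d_i\le a+h$, so Lemma~\ref{Lem:Measure} applies.

Maximal recoverability gives $\E[y_1\cdots y_g]=1$. The outcome $\omega_0$ already contributes $q^{-h}q^{t_1+\dots+t_g}=1$ to this expectation. So almost surely, if $\omega\neq\omega_0$ then some $y_i$ is zero. Each $y_i$ has mean $1$, and Chebyshev's inequality gives
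\begin{equation}\label{Eqn:Cheb}
\frac12\le1-q^{-h}\le\sum_{i=1}^g\Pr[y_i=0]\le\sum_{i=1}^g\mathrm{Var}[y_i].
\end{equation}

Let $S,T\in\cF_i$ be uniform and independent. There is a constant $K=K(a,h)$ such that $\Pr[|S\setminus T|=j]\le Kr^{j-d_i}$ for $0\le j\le d_i$. When $|S\setminus T|=j$, we have $|S\cap T|-a=t_i-j$. Part 3 of Lemma~\ref{Lem:Measure} therefore gives
$$\mathrm{Var}[y_i]\le K\sum_{j=0}^{t_i-1}r^{j-d_i}q^{t_i-j}.$$
Suppose that $q\le\varepsilon r^{1+\beta}$ with $\varepsilon\le1$. Then $q\le\varepsilon r^{d_i/t_i}$, and the $j$th term of this sum is at most
$$\varepsilon\, r^{j-d_i+(t_i-j)d_i/t_i}=\varepsilon\, r^{j(1-d_i/t_i)}\le\varepsilon .$$
So the right side of~\eqref{Eqn:Cheb} is at most $Kh\varepsilon$, which forces $\varepsilon\ge1/(2Kh)$.
\end{proof}

Propositions~\ref{Prop:Reduce} and~\ref{Prop:Spread} together prove part 2 of Theorem~\ref{Th:Main}.

\section{Nearly maximally recoverable codes}\label{Sec:Robust}

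The proofs above used that the atom $\omega_0$ accounts for \emph{all} of a certain moment. This is no longer true if the code is a little smaller, or if a few patterns are not correctable. We handle both situations at once by taking the expectation of a polynomial that is non-negative on the positive orthant.

\begin{lemma}\label{Lem:Poly}
For all $z_1,\dots,z_h\ge0$,
$$\Phi(z):=\prod_{j=1}^hz_j-1-\sum_{j=1}^h(z_j-1)+\frac h4\sum_{j=1}^h(z_j-1)^2\ \ge\ 0 .$$
Moreover $\Phi(q,\dots,q)\ge q^h-2$.
\end{lemma}
\begin{proof}
Let $U=\sum_j(z_j-1)^+$ and $V=\sum_j(1-z_j)^+$. The factors $z_j\ge1$ have product at least $1+U$. The remaining factors lie in $[0,1)$ and have product at least $(1-V)^+$. Therefore
$$\prod_jz_j\ge(1+U)(1-V)\ge1+(U-V)-\frac{(U+V)^2}{4}.$$
Now $U-V=\sum_j(z_j-1)$, and $(U+V)^2\le h\sum_j(z_j-1)^2$ by the Cauchy--Schwarz inequality. This proves the first claim. The second follows from the identity
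$$\Phi(q,\dots,q)=q^h-2+\left(\frac{h(q-1)}{2}-1\right)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Robust}]
Let $\ell=\lfloor g/h\rfloor$, and fix disjoint sets $B_1,\dots,B_h\subseteq[g]$ of size $\ell$. Fix core families, apply Lemma~\ref{Lem:Measure}, and put
$$z_j=\frac1\ell\sum_{i\in B_j}y_i .$$
The code corrects $a+1$ erasures in each of two groups, so $\E[y_iy_{i'}]=1$ whenever $i\ne i'$. Together with~\eqref{Eqn:Moments}, this gives
$$\E[z_j]=1,\qquad\E[(z_j-1)^2]=\frac{q-1}{\ell N},\qquad z_j(\omega_0)=q .$$
Form a pattern $E'$ by choosing, independently for each $j$, a uniform group $i\in B_j$ and a uniform member of $\cF_i$. Part 2 of Lemma~\ref{Lem:Measure} shows that $\E[z_1\cdots z_h]=\E[L(E')]$. Hence
$$\E[\Phi(z)]=\E[L(E')]-1+\frac{h^2(q-1)}{4\ell N}.$$
Since $\Phi(z)\ge0$, its expectation is at least the contribution of $\omega_0$:
$$\E[\Phi(z)]\ge\frac{|C|}{q^{gm}}\,(q^h-2)=\left(1-\frac2{q^h}\right)\frac{|C|}{q^k}.$$
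This proves~\eqref{Eqn:Robust} with $E'$ in place of $E$, for every choice of the sets $B_j$ and of the cores. If these choices are made uniformly at random, then $E'$ has the distribution of $E$. Averaging over them gives~\eqref{Eqn:Robust}.

If all the patterns are correctable, then $L(E)=1$ always. Since $q^h\ge4$, inequality~\eqref{Eqn:Size} follows.
\end{proof}

The theorem also bounds the probability of a decoding failure.

\begin{corollary}
Fix $a$ and $h\ge3$. Consider $(n,r,h,a,q)$-LRCs that satisfy the hypotheses of Theorem~\ref{Th:Robust} and have $q=o(n\cdot r^{\min\{a,h-2\}})$. When a random pattern $E$ as in that theorem is erased from a random codeword, the codeword cannot be uniquely recovered with probability at least $(1-2q^{-h}-o(1))\,q^{2-h}$.
\end{corollary}
\begin{proof}
The last term of~\eqref{Eqn:Robust} is $o(1)$, so the expected number of other codewords consistent with the surviving symbols is at least $1-2q^{-h}-o(1)$. By the hypothesis on two groups, a consistent codeword is determined by its restriction to $h-2$ of the affected groups. So there are never more than $q^{h-2}$ consistent codewords.
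\end{proof}

\section{Ideal secret sharing}\label{Sec:Secret}

Because Theorem~\ref{Th:Main} assumes no algebraic structure, it applies to secret sharing schemes. Split $n$ players into compartments $G_1,\dots,G_g$ of size $r$. Call a set $A$ of players authorized if
$$\sum_i\min\{|A\cap G_i|,m\}\ge k.$$
This is a compartmented access structure with upper bounds, as studied in~\cite{TD}. A perfect scheme is \emph{ideal} if each share ranges over a set of the same size as the set of secrets.

\begin{corollary}
With the parameters~\eqref{Eqn:Params}, every ideal perfect scheme for this access structure has secrets of at least $\sqrt{2n}-O(\log n)$ bits.
\end{corollary}
\begin{proof}
Add a dealer $0$ to the set of players. The function
$$\rho(A)=\min\Big\{k,\ |A\cap\{0\}|+\sum_i\min\{|A\cap G_i|,m\}\Big\}$$
is the rank function of a matroid. A set of players is authorized exactly when it spans $0$. Every player lies in a circuit with $0$, so the matroid is connected.

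Consider an ideal scheme with $q$ secrets. By the theorem of Brickell and Davenport~\cite{BD}, there is a connected matroid with rank function $\rho'$ such that the possible vectors of secret and shares take exactly $q^{\rho'(A)}$ values on each set $A$. In that matroid too, the authorized sets are those that span $0$. A connected matroid is determined by its circuits through any one element~\cite{Leh}, so $\rho'=\rho$.

The share vectors thus form a code of size $q^k$. Since $k\ge m$, its restriction to each compartment is an MDS code of distance $a+1$. The complement in $[n]$ of a pattern of excess at most $h$ has rank $k$, so the code corrects that pattern. It is therefore an MR LRC, and Theorem~\ref{Th:Main} applies.
\end{proof}

\section{Open problems}\label{Sec:Open}

We have shown that the lower bound of~\cite{GGY} is a property of maximal recoverability itself and does not depend on linearity. Several questions remain.
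\begin{itemize}
\item Do MR LRCs exist over alphabets of size $O(n)$ whenever $r$, $a$ and $h$ are all constant? This question from~\cite{GGY} is untouched by our results.
\item Theorem~\ref{Th:Main} gives $\log q\ge\Omega(\sqrt n)$ for some parameters, while random linear codes always achieve $\log q=O(n)$. What is the worst case?
\item Is there a range of parameters in which array codes, or fully non-linear codes, need polynomially smaller alphabets than all linear codes?
\item Theorem~\ref{Th:Robust} lets the code be smaller than $q^k$ but still assumes that the local codes are MDS. Does a bound like~\eqref{Eqn:Size} hold if they only have distance $a+1$?
\end{itemize}

\end{document}
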